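\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mon}{Mon}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PU}{\mathrm{PU}}

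\begin{document}

\title[On the monodromy of Fano manifolds]{On the monodromy of Fano manifolds associated to Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the monodromy group of a Fano manifold need not be arithmetic. This answers the question of Griffiths and Schmid negatively for complete families of Fano manifolds. To every lattice polytope we associate a family of Fano manifolds $X_f$, indexed by the nondegenerate Laurent polynomials $f$ with that Newton polytope. The main result is that this family contains all small deformations of its members, and that its cohomology contains the variation of Hodge structure of the hypersurfaces $f=0$. We obtain a Fano manifold with one modulus and thin monodromy in $\Sp(4,\bZ)$. We also realize all Deligne--Mostow period maps, including those with non-arithmetic lattices as monodromy, by complete families of Fano manifolds.
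\end{abstract}

\maketitle

\section*{Introduction}
A basic question about a family of projective manifolds, raised by Griffiths and Schmid \cite{GS}, is whether its monodromy group is \emph{arithmetic}, that is, of finite index in the group of integer points of its Zariski closure. Counterexamples were given by Deligne and Mostow \cite{DM} and by Nori \cite{Nori}, and such groups are now called \emph{thin} (see \cite{Sarnak}). The question is most natural for \emph{complete} families, those which contain all small deformations of their members. Brav and Thomas \cite{BT} showed that the answer is still negative for some complete families of Calabi--Yau threefolds, including the mirror quintic. For Fano manifolds the known results point the other way. The monodromy of the universal family of complete intersections of given degrees is arithmetic (see Beauville \cite{Beauville}, who builds on work of Ebeling and Janssen, and A'Campo \cite{ACampo} for the hyperelliptic monodromy that occurs for two quadrics). The ball quotients which uniformize the moduli of cubic surfaces and cubic threefolds \cite{ACT2,ACT3} are arithmetic as well. As far as we know, no complete family of Fano manifolds with non-arithmetic monodromy has been found.

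In this paper we construct such families. For a Fano manifold $X$ over $\bC$, let $\Mon(X)$ be the group of automorphisms of $H^*(X,\bZ)/\mathrm{torsion}$ generated by the monodromy of all smooth projective families of Fano manifolds having $X$ as a fiber. Any one complete algebraic family computes $\Mon(X)$ up to finite index (Lemma \ref{finite index}). We shall see that every family of nondegenerate hypersurfaces in a torus can be traded for a complete family of Fano manifolds.

Let $M$ be a lattice of rank $d\geq 1$, let $T=\Hom(M,\bC^*)$, and let $\Delta\subset M_\bR$ be a $d$-dimensional lattice polytope. Denote by $L(\Delta)$ the space of Laurent polynomials with exponents in $\Delta\cap M$. For $f\in L(\Delta)$ and a nonempty face $\Theta\subseteq\Delta$, let $f_\Theta$ be the sum of the terms of $f$ with exponents in $\Theta$. We call $f$ \emph{nondegenerate} if no $f_\Theta$ vanishes together with its differential at a point of $T$. These polynomials form a dense Zariski open subset $U\subset L(\Delta)$. Write $Z_f=(f=0)\subset T$. The lowest weight parts $W_{d-1}H^{d-1}(Z_f,\bQ)$ form a polarizable variation of Hodge structure $\bV_\Delta$ over $U$, whose periods are hypergeometric functions (cf. \cite{Bat93}). The torus $\widehat T=T\times\bC^*$ acts on $U$ by rescaling the variables and the polynomial.

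\begin{theorem}[= Theorem \ref{main}] \label{mainthm1}
For every $\Delta$ there is a smooth projective family $\calX\to U$ of Fano manifolds $X_f$ with the following properties.
\begin{enumerate}
\item At every $f\in U$ the Kodaira--Spencer map is surjective, and it vanishes on the tangent space of the $\widehat T$-orbit.
\item A Tate twist of $\bV_\Delta$ is a direct summand of the variation of Hodge structure on $H^*(X_f,\bQ)$.
\end{enumerate}
\end{theorem}

The rest of the cohomology of $X_f$ is also controlled by $f$ and its faces (Proposition \ref{cohomology}). Applying the theorem to the polytope of the mirror quintic, we get thin monodromy in a simple group.

\begin{theorem}[= Theorem \ref{thin}] \label{mainthm2}
There is a Fano manifold $X$ with $\dim H^1(X,T_X)=1$ such that $\Mon(X)$ is not arithmetic. A subgroup of finite index in $\Mon(X)$ acts trivially on the even cohomology, and acts on the odd cohomology through a Zariski dense free subgroup of infinite index in $\Sp(4,\bZ)$.
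\end{theorem}

Next we consider period maps to a ball. Let $n\geq 4$ and let $\mu$ be an $n$-tuple of rational numbers in $(0,1)$ with sum $2$. Deligne and Mostow attach to $\mu$ a complex variation of Hodge structure $\bW_\mu$ over $\calM_{0,n}$, with projective monodromy group $\Gamma_\mu\subset\PU(n-3,1)$.

\begin{theorem}[= Theorem \ref{ball}] \label{mainthm3}
For every $\mu$ there is a family of Fano manifolds over $\calM_{0,n}$ whose Kodaira--Spencer map is everywhere bijective and whose cohomology contains $\bW_\mu$ as a direct summand, up to a shift of the Hodge bigrading. The periods of this summand identify the Kuranishi space of each fiber $X$ with an open subset of the complex $(n-3)$-ball. If $\Gamma_\mu$ is a non-arithmetic lattice, for example if $\mu=\frac1{12}(3,3,3,3,5,7)$, then $\Mon(X)$ is not arithmetic.
\end{theorem}

To prove Theorem \ref{mainthm1}, we add new variables to $f$ and consider the hypersurface
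$$X_f=(p_0f+p_1t_1+\dots+p_Nt_N=0)\subset P\times\bP^N.$$
For this we need a toric Fano manifold $P$ with a base point free class whose only sections are the elements of $L(\Delta)$ and the linear forms in the $t_j$. The toric variety of $\Delta$ is usually singular, and its resolutions are rarely Fano. Any smooth projective toric variety can be made Fano by repeating its homogeneous coordinates. However, repeating a coordinate which occurs in $f$ creates new monomials, and we lose control of the deformations. We therefore look for a smooth toric variety on which the coordinates \emph{not} occurring in $f$ support an ample divisor. It comes from a combinatorial statement (Proposition \ref{chain}): every affine toric variety with a fixed point is obtained from an affine space by successive quotients by $\bC^*$-actions which are free outside their fixed loci.

\begin{remark}
The closest earlier construction is that of Kiem, Kim, Lee and Lee \cite{KKLL}. They use the Cayley trick with additional linear equations, as we do, to embed the derived category of a smooth complete intersection in projective space into that of a Fano manifold. See \cite{KL} for other ambient spaces and for Fano orbifolds, and \cite{Tufo} for recent work on this problem of Bondal. Repeating a homogeneous coordinate is the wedge construction (see \cite{BBCG}), which Haase and Melnikov \cite{HM} used to realize every lattice polytope as a face of a reflexive polytope. The truncations in Lemma \ref{cut} are symplectic cuts in the sense of Lerman \cite{Lerman}. The new point here is to obtain smoothness, the Fano condition and completeness of the family at the same time, for an arbitrary polytope.
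\end{remark}

\begin{remark}
Our examples have large dimension and large Picard number. We do not know the least dimension of a Fano manifold with non-arithmetic monodromy, or whether there is one of Picard number $1$.
\end{remark}

\section{A presentation of a rational cone by unit sections} \label{cones}
This section contains the convex geometry that we need. We show that every cone can be cut out of an orthant by a sequence of hyperplanes of a special kind. We then replace each hyperplane by a slab and obtain a smooth polytope.

By a \emph{cone} we mean a pair $(\Lambda,C)$, where $\Lambda$ is a lattice and $C\subset\Lambda_\bR$ is a rational polyhedral cone of full dimension which contains no line.

\begin{definition}
A cone $(\Lambda,C)$ is a \emph{unit section} of a cone $(\Lambda',C')$ if there is a homomorphism $\lambda:\Lambda'\to\bZ$ such that
\begin{enumerate}
\item $\Lambda=\ker\lambda$ and $C=C'\cap\Lambda_\bR$;
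\item $C'$ is generated by finitely many vectors of $\Lambda'$ on which $\lambda$ takes only the values $-1,0,1$, and both $1$ and $-1$ occur.
\end{enumerate}
\end{definition}

Condition (2) has two consequences. First, $C'\cap(\lambda=0)$ is generated by the generators with $\lambda=0$ and the sums $v+v'$ of two generators with $\lambda(v)=1$ and $\lambda(v')=-1$. Second, every extremal ray of $C'$ contains one of the generators. Hence $\lambda$ takes only the values $-1,0,1$ on the primitive vectors of the extremal rays, and both signs occur.

\begin{lemma} \label{move}
Let $(\Lambda,C)$ be a cone and let $x,z_1,\dots,z_k$ be nonzero vectors of $\Lambda\cap C$. Suppose that $y=z_1+\dots+z_k-x$ is a nonzero vector of $C$. Set
$$\Lambda'=(\Lambda\oplus\bZ v_1\oplus\dots\oplus\bZ v_k)/\bZ(v_1+\dots+v_k-x),\qquad w_j=z_j-v_j,$$
and let $C'$ be generated by $C$ and all the $v_j$ and $w_j$. Then $(\Lambda',C')$ is a cone, and $(\Lambda,C)$ is obtained from it by $k-1$ successive unit sections.
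\end{lemma}
\begin{proof}
Choose a linear form $\varphi$ on $\Lambda_\bR$ which is positive on $C\setminus\{0\}$, and put $\theta=\varphi(x)/\varphi(z_1+\dots+z_k)$. Since $x$ and $y$ are nonzero, $0<\theta<1$. Extend $\varphi$ to $\Lambda'_\bR$ by $\varphi(v_j)=\theta\varphi(z_j)$. It is positive on the $v_j$ and $w_j$, so $C'$ contains no line.

For $1\leq i\leq k$ consider the sublattice $\Lambda_i=\Lambda\oplus\bZ v_{i+1}\oplus\dots\oplus\bZ v_k$ of $\Lambda'$. It contains the vectors
$$\bar v_i=v_1+\dots+v_i=x-v_{i+1}-\dots-v_k,\qquad \bar w_i=w_1+\dots+w_i=z_1+\dots+z_i-\bar v_i.$$
Let $C_i$ be generated by $C$, $\bar v_i$, $\bar w_i$ and the $v_j,w_j$ with $j>i$. Then $(\Lambda_1,C_1)=(\Lambda',C')$. Because $\bar v_k=x$ and $\bar w_k=y$, we also have $(\Lambda_k,C_k)=(\Lambda,C)$.

For $i<k$ let $\lambda:\Lambda_i\to\bZ$ be the coefficient of $v_{i+1}$. Its kernel is $\Lambda_{i+1}$. It equals $1$ on $v_{i+1}$ and $\bar w_i$, equals $-1$ on $w_{i+1}$ and $\bar v_i$, and vanishes on $C$ and on the remaining generators. The four sums of generators of opposite signs are
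$$z_{i+1},\qquad \bar v_{i+1},\qquad \bar w_{i+1},\qquad z_1+\dots+z_i.$$
Thus $C_i\cap(\lambda=0)=C_{i+1}$.
\end{proof}

\begin{proposition} \label{chain}
Every cone $(\Lambda,C)$ is obtained from an orthant $(\bZ^\nu,\bR_{\geq0}^\nu)$ by a finite sequence of unit sections.
\end{proposition}
\begin{proof}
Choose a finite list of nonzero vectors which generate both the lattice $\Lambda$ and the cone $C$. We argue by induction on its \emph{excess}, the length of the list minus the rank of $\Lambda$. If the excess is $0$, the cone is an orthant.

Otherwise, choose a nontrivial integral relation among the members of the list. Since $C$ contains no line, it has coefficients of both signs. Let $a$ be the largest absolute value of a coefficient, and let $e$ be the number of coefficients equal to $\pm a$. After a change of sign the relation reads
$$ax+\sum_i a_ix_i=\sum_{j=1}^k b_jz_j,\qquad 0<a_i\leq a,\quad 0<b_j\leq a,\quad k\geq1,$$
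where $x$, the $x_i$ and the $z_j$ are different members of the list. The vector $y=z_1+\dots+z_k-x$ belongs to $C$, because
$$ay=\sum_j(a-b_j)z_j+\sum_i a_ix_i.$$

If $y=0$, we delete $x$ from the list. The shorter list still generates $\Lambda$ and $C$, and the excess drops.

If $y\neq0$, we apply Lemma \ref{move}. It suffices to prove the proposition for $(\Lambda',C')$. We get a list for this cone by replacing $x,z_1,\dots,z_k$ by $v_1,w_1,\dots,v_k,w_k$, since $x=\sum v_j$ and $z_j=v_j+w_j$. The length and the rank both increase by $k-1$, so the excess is unchanged. The relation becomes
$$\sum_j(a-b_j)v_j+\sum_ia_ix_i=\sum_jb_jw_j.$$
It is still nontrivial, its coefficients are at most $a$ in absolute value, and exactly $e-1$ of them equal $\pm a$. So the pair $(a,e)$ decreases in the lexicographic order. Continuing with the new relation, we reach the case $y=0$ after finitely many steps.
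\end{proof}

We call a full-dimensional rational polyhedron $Q\subset\bR^\nu$ \emph{smooth} if it has a vertex and if, at every vertex, the primitive normal vectors of the facets through that vertex form a basis of the dual lattice. The \emph{recession cone} of $Q$ is the set of vectors $u$ with $Q+u\subset Q$.

\begin{lemma} \label{cut}
Let $Q\subset\bR^\nu$ be a smooth polyhedron with recession cone $K$. Let $\ell$ be an integral linear form whose maximum on the primitive vectors of the extremal rays of $K$ equals $1$. If the integer $c$ is larger than the values of $\ell$ at the vertices of $Q$, then $Q'=Q\cap(\ell\leq c)$ is smooth. It keeps all vertices of $Q$, has exactly one new facet, and has recession cone $K\cap(\ell\leq0)$. Its normal fan does not depend on $c$.
\end{lemma}
\begin{proof}
The vertices of $Q'$ are those of $Q$ and the points where the hyperplane $(\ell=c)$ meets an edge of $Q$. Such an edge is unbounded, so its primitive direction $\rho$ spans an extremal ray of $K$. As $\ell(\rho)>0$, we have $\ell(\rho)=1$. The normals of the $\nu-1$ facets containing the edge are part of a basis, and so they form a basis of the lattice $\rho^\perp$. Together with $\ell$ they form a basis of the dual lattice. Hence $Q'$ is smooth. The edges which meet $(\ell=c)$ are exactly the unbounded edges with $\ell(\rho)=1$, whatever the value of $c$. The remaining assertions follow.
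\end{proof}

Now we return to the polytope $\Delta$. Let $C_\Delta\subset(M\oplus\bZ)_\bR$ be the cone over $\Delta\times\{1\}$. We call the last coordinate on $M\oplus\bZ$ the \emph{height}.

\begin{proposition} \label{polytope}
There exist an embedding of $M\oplus\bZ$ as a direct summand of some $\bZ^\nu$, integral linear forms $\ell_1,\dots,\ell_q$ on $\bZ^\nu$, and positive integers $c_1,\dots,c_q$ with the following properties.
\begin{enumerate}
\item The set $Q=\{u\in\bR_{\geq0}^\nu \,|\, \ell_i(u)\leq c_i \text{ for } 1\leq i\leq q\}$ is a smooth polytope. Its $\nu+q$ defining inequalities give its facets and their primitive normals. Its normal fan is unchanged if $c_q$ is increased.
\item We have $\{u\in\bR^\nu_{\geq0}\,|\,\ell_i(u)\leq0\text{ for } i<q\}=C_\Delta$. On $M\oplus\bZ$ the forms $\ell_1,\dots,\ell_{q-1}$ vanish and $\ell_q$ is the height.
\end{enumerate}
\end{proposition}
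\begin{proof}
By Proposition \ref{chain} there is a sequence of unit sections
$$(\bZ^\nu,\bR^\nu_{\geq0})=(\Lambda_0,C_0)\supset(\Lambda_1,C_1)\supset\dots\supset(\Lambda_s,C_s)=(M\oplus\bZ,C_\Delta),$$
given by forms $\lambda_i:\Lambda_{i-1}\to\bZ$. Each $\Lambda_i$ is a direct summand of $\bZ^\nu$. We can therefore extend the $\lambda_i$ and the height $h$ to integral forms on $\bZ^\nu$. Put
$$(\ell_1,\dots,\ell_q)=(\lambda_1,-\lambda_1,\dots,\lambda_s,-\lambda_s,h).$$
Then (2) holds.

Starting from the orthant, we apply Lemma \ref{cut} to these forms in order. Suppose that the current recession cone is $C_{i-1}$. The form $\lambda_i$ satisfies the hypothesis of the lemma, and the new recession cone is $C_{i-1}\cap(\lambda_i\leq0)$. An extremal ray of this cone either lies in $(\lambda_i=0)$ or is an extremal ray of $C_{i-1}$. So $-\lambda_i$ satisfies the hypothesis, and the next recession cone is $C_i$. Finally, $h$ equals $1$ on the primitive vectors of all extremal rays of $C_\Delta$, so the last cut gives a polytope. The $c_i$ are positive because the origin is a vertex at every stage.
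\end{proof}

\section{Associate a Fano manifold to a Laurent polynomial} \label{construction}
We first turn the polytope $Q$ of Proposition \ref{polytope} into a toric Fano manifold $P$, and then define $X_f$ as a hypersurface in $P\times\bP^N$. We use the description of a toric variety by homogeneous coordinates and as a GIT quotient, for which we refer to \cite[Chap. 5 and 14]{CLS}.

Let $P_0$ be the smooth projective toric variety of $Q$. Its homogeneous coordinates are $y_1,\dots,y_\nu$, corresponding to the facets $(u_j=0)$, and $s_1,\dots,s_q$, corresponding to the facets $(\ell_i=c_i)$. They are graded by $\Pic(P_0)$. Put
$$D=\sum_j\deg y_j,\qquad A=\sum_ic_i\deg s_i,\qquad H=\deg s_q.$$
By Proposition \ref{polytope} (1), $A+cH$ is ample for all $c\geq0$. In particular $A$ is ample and $H$ is nef. The monomials of degree $H$ are the expressions
$$y^u\,s_1^{-\ell_1(u)}\cdots s_{q-1}^{-\ell_{q-1}(u)}\,s_q^{1-\ell_q(u)},\qquad u\in\bZ^\nu,$$
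in which all exponents are nonnegative. By Proposition \ref{polytope} (2), they are $s_q$ and the monomials $y^u$ with $u\in(\Delta\cap M)\times\{1\}$. We use the latter to regard an element $f\in L(\Delta)$ as a polynomial $f(y)$ of degree $H$.

\begin{notation}
Fix an integer $\kappa\geq3$ such that $D+\kappa A-H$ is ample. Keep the variables $y_j$, and replace each $s_i$ by $\kappa c_i$ variables of the same degree as $s_i$. Set $N=\kappa c_q$, and denote the variables which replace $s_q$ by $t_1,\dots,t_N$. The torus $G=\Hom(\Pic(P_0),\bC^*)$ acts on the affine space with these coordinates. Let $P$ be the GIT quotient with respect to the character $A$.
\end{notation}

\begin{lemma} \label{P}
The toric variety $P$ is smooth and projective, and $\Pic(P)=\Pic(P_0)$. Moreover:
\begin{enumerate}
\item $H$ is base point free, and both $-K_P-H$ and $-K_P$ are ample;
\item $H^0(P,\calO(H))=L(\Delta)\oplus\bC t_1\oplus\dots\oplus\bC t_N$;
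\item $H^2(P,\calO(-H))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A point is semistable for a character of $G$ if and only if the character lies in the cone spanned by the degrees of its nonzero coordinates. Its stabilizer is trivial if and only if these degrees generate the character group. Both conditions depend only on the set of degrees, and this is not affected by repeating variables. Thus, as for $P_0$, all ample classes of $P_0$ define the same semistable locus, $G$ acts freely on this locus, its complement has codimension at least $2$, and there are no nonconstant invariants. It follows that $P$ is smooth and projective, that our variables are its homogeneous coordinates, and that ample classes on $P_0$ are ample on $P$.

In particular $H$ is nef on $P$, and hence base point free. The class $-K_P$ is the sum of the degrees of the variables, which is $D+\kappa A$. This proves (1). If we identify the copies of each $s_i$, a monomial of degree $H$ on $P$ becomes one on $P_0$. This proves (2). For a fixed monomial $y^u$ of degree $H$, the functions $t_j/y^u$ are algebraically independent. So the polytope of the nef class $H$ has dimension at least $N\geq3$, and (3) follows from the Batyrev--Borisov vanishing theorem \cite[Thm. 9.2.7]{CLS}.
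\end{proof}

Let $p_0,\dots,p_N$ be the coordinates of $\bP^N$. For $f\in U$ we define
\begin{equation} \label{X eqn}
\begin{aligned}
Y_f&=(f(y)=t_1=\dots=t_N=0)\subset P,\\
X_f&=(p_0f(y)+p_1t_1+\dots+p_Nt_N=0)\subset P\times\bP^N.
\end{aligned}
\end{equation}
The second equation also defines the family $\calX\subset U\times P\times\bP^N$.

For a face $\Theta$ of $\Delta$, let $M_\Theta$ be the lattice of vectors of $M$ parallel to $\Theta$, and put $T_\Theta=\Hom(M_\Theta,\bC^*)$. After division by one of its monomials, $f_\Theta$ is a function on $T_\Theta$. We denote its zero locus by $Z_{f,\Theta}$, so that $Z_{f,\Delta}=Z_f$.

\begin{lemma} \label{Y}
For $f\in U$ the scheme $Y_f$ is smooth of codimension $N+1$ in $P$. It is stratified by products of the varieties $Z_{f,\Theta}$ with tori, in a way which is independent of $f$. The dense stratum is the product of $Z_f$ with a torus.
\end{lemma}
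\begin{proof}
The locus $P'=(t_1=\dots=t_N=0)$ is nonempty, because $(s_q=0)$ is nonempty in $P_0$. It is a smooth toric subvariety of codimension $N$. Let $O\subset P'$ be a torus orbit. The monomials $y^u\in L(\Delta)$ which do not vanish on $O$ are those with $u_j=0$ for every $y_j$ vanishing on $O$. They correspond to the lattice points of a face $\Theta$, which is nonempty since $H$ is base point free. The Laurent monomials $y^u$ with $u\in M_\Theta$ have degree $0$, and they define an embedding of $M_\Theta$ into the character lattice of $O$. Its image is a direct summand, because $M_\Theta$ is a direct summand of $\bZ^\nu$. Hence $O\cong T_\Theta\times T'$ for a torus $T'$, and $Y_f\cap O\cong Z_{f,\Theta}\times T'$. Since $f$ is nondegenerate, this is a smooth (possibly empty) divisor in $O$. Thus $Y_f$ is a smooth divisor in $P'$ which meets all orbits transversely. For the open orbit we have $\Theta=\Delta$.
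\end{proof}

\begin{proposition} \label{Fano}
For every $f\in U$ the variety $X_f$ is a Fano manifold.
\end{proposition}
\begin{proof}
At a singular point of $X_f$ we would have $f=t_1=\dots=t_N=0$ and $p_0\,df+\sum p_j\,dt_j=0$, which contradicts Lemma \ref{Y}. The fibers of $X_f\to P$ are projective spaces, so $X_f$ is connected. By adjunction, $-K_{X_f}$ is the restriction of $\calO(-K_P-H)\boxtimes\calO(N)$, which is ample by Lemma \ref{P}.
\end{proof}

\section{Deformations and periods of the Fano manifolds $X_f$} \label{deformations}
In this section we show that the family $\calX\to U$ is complete and describe its variation of Hodge structure. We also check that a complete family determines $\Mon(X_f)$ up to finite index.

\begin{proposition} \label{KS}
For every $f\in U$ the Kodaira--Spencer map $L(\Delta)\to H^1(X_f,T_{X_f})$ is surjective. It vanishes on the tangent space of the $\widehat T$-orbit of $f$.
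\end{proposition}
\begin{proof}
Write $X=X_f$ and $B=P\times\bP^N$. Since $B$ is a toric Fano manifold, we have $H^1(B,T_B)=0$ (see \cite{BB}; this is also Bott vanishing \cite[Thm. 9.3.1]{CLS} for $\Omega_B^{\dim B-1}(-K_B)$). Next,
$$T_B(-X)=\bigl(T_P(-H)\boxtimes\calO(-1)\bigr)\oplus\bigl(\calO(-H)\boxtimes T_{\bP^N}(-1)\bigr).$$
The first summand has no cohomology, and $T_{\bP^N}(-1)$ has cohomology only in degree $0$. By Lemma \ref{P} (3) we get $H^2(B,T_B(-X))=0$, and therefore $H^1(X,T_B|_X)=0$. As $H^1(B,\calO_B)=0$, both of the maps
$$H^0(B,\calO_B(X))\longrightarrow H^0(X,\calO_X(X))\longrightarrow H^1(X,T_X)$$
are surjective.

By Lemma \ref{P} (2), the first space is spanned by the elements $p_0g$, $p_jg$ and $p_it_j$, where $g\in L(\Delta)$, $1\leq j\leq N$ and $0\leq i\leq N$. The derivations $g\,\partial/\partial t_j$ and $p_i\,\partial/\partial p_j$ have degree $0$, so they are vector fields on $B$. They send the equation of $X$ to $p_jg$ and $p_it_j$ respectively. Hence these elements map to zero in $H^1(X,T_X)$, and the subspace $p_0L(\Delta)$ maps onto $H^1(X,T_X)$. This is the first assertion.

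For the second, let $(\bC^*)^\nu$ act on $B$ by rescaling the $y_j$. This action permutes the hypersurfaces $X_f$ through the surjection $(\bC^*)^\nu\to\Hom(M\oplus\bZ,\bC^*)=\widehat T$.
\end{proof}

We shall use two facts from \cite{Deligne}. Polarizable variations of Hodge structure form a semisimple category. If $V$ is a dense open subset of a smooth projective variety $Y$, then the image of $H^i(Y,\bQ)\to H^i(V,\bQ)$ is $W_iH^i(V,\bQ)$. Note also that each family $\{Z_{f,\Theta}\}_{f\in U}$ has a smooth compactification with relative normal crossing boundary, so its cohomology is a variation of mixed Hodge structure over $U$.

\begin{proposition} \label{cohomology}
There are isomorphisms of variations of Hodge structure over $U$
$$H^i(X_f,\bQ)\cong H^{i-2N}(Y_f,\bQ)(-N)\oplus\bigoplus_{j=0}^{N-1}H^{i-2j}(P,\bQ)(-j).$$
The variation $\bV_\Delta(-N)$ is a direct summand of $H^{d-1+2N}(X_f,\bQ)$. Every irreducible constituent of $H^*(X_f,\bQ)$ is either of type $(p,p)$, or is a Tate twist of a constituent of $\mathrm{Gr}^WH^*_c(Z_{f,\Theta},\bQ)$ for some face $\Theta\subseteq\Delta$.
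\end{proposition}
\begin{proof}
Let $[\,\cdot\,]$ denote the class of compactly supported cohomology, taken with alternating signs, in the Grothendieck group of graded-polarizable variations of mixed Hodge structure over $U$. The projection $X_f\to P$ is a $\bP^{N-1}$-bundle over $P\setminus Y_f$, and the preimage of $Y_f$ is $Y_f\times\bP^N$. Thus
$$[X_f]=[P]\,[\bP^{N-1}]+[Y_f]\,[\bQ(-N)].$$
Since $X_f$, $Y_f$ and $P$ are smooth and projective, we get the stated isomorphisms by comparing weights and using semisimplicity. The cohomology of $P$ and of a torus is built from classes of type $(p,p)$, so the last assertion follows from the stratification in Lemma \ref{Y}.

Finally, let $Z_f\times T'$ be the dense stratum. Then $H^{d-1}(Y_f,\bQ)$ maps onto $W_{d-1}H^{d-1}(Z_f\times T',\bQ)$. This equals $W_{d-1}H^{d-1}(Z_f,\bQ)$, because $H^j(T',\bQ)$ has weight $2j$. By semisimplicity the surjection splits.
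\end{proof}

\begin{theorem} \label{main}
The family $\calX\to U$ defined by \eqref{X eqn} is a smooth projective family of Fano manifolds. Its Kodaira--Spencer map is everywhere surjective and vanishes along the $\widehat T$-orbits. A Tate twist of $\bV_\Delta$ is a direct summand of the variation of Hodge structure on $H^*(X_f,\bQ)$.
\end{theorem}
\begin{proof}
Combine Propositions \ref{Fano}, \ref{KS} and \ref{cohomology}.
\end{proof}

\begin{lemma} \label{finite index}
Let $X$ be a fiber of a smooth projective family of Fano manifolds over a smooth connected variety $S$. If the Kodaira--Spencer map at $X$ is surjective, then the monodromy group of the family has finite index in $\Mon(X)$.
\end{lemma}
\begin{proof}
By \cite{KMM} there is an integer $a$ such that $-aK$ is very ample on all Fano manifolds of dimension $\dim X$. The Fano manifolds embedded by the complete linear system $|-aK|$ form an open subscheme of a Hilbert scheme. Let $\calH$ be its connected component containing $X$. Kodaira--Nakano vanishing gives $H^2(T)=0$ and $H^i(\calO)=H^i(\calO(-aK))=0$ for $i>0$ on any Fano manifold. Hence $\calH$ is smooth, and its tangent space at $X$ modulo the tangent space of the $\mathrm{PGL}$-orbit is $H^1(X,T_X)$.

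For any family of Fano manifolds containing $X$, over a connected base, the bundle of projective frames of $|-aK|$ has connected fibers and maps to $\calH$. So $\Mon(X)$ is the monodromy group of the universal family over $\calH$. For the given family, the frame bundle $S'\to S$ maps to $\calH$ with surjective differential at $X$. Thus $S'\to\calH$ is a dominant morphism of smooth connected varieties, and the image of $\pi_1(S')$ has finite index in $\pi_1(\calH)$.
\end{proof}

\section{Non-arithmetic monodromy groups} \label{applications}
We now apply Theorem \ref{main} to two kinds of polytopes with few lattice points.

The first is the simplex $\Delta\subset\bR^4$ with vertices $e_1,\dots,e_4$ and $-e_1-\dots-e_4$, with $M=\bZ^4$. Its only other lattice point is the origin. Here $U\cong\widehat T\times(\bC\setminus\{0,5^{-5}\})$, where the second factor parameterizes the polynomials
$$f_z=x_1+x_2+x_3+x_4+\frac{z}{x_1x_2x_3x_4}-1.$$
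The hypersurfaces $Z_{f_z}$ are dense open subsets of the mirror quintic threefolds $V_z$ (see \cite{Bat94}). The local system $H^3(V_z,\bQ)$ has rank $4$. It is the hypergeometric local system with exponents $(\frac15,\frac25,\frac35,\frac45)$ and $(0,0,0,0)$. Its monodromy group $\Gamma_0\subset\Sp(4,\bZ)$ is Zariski dense in $\Sp(4)$ by Beukers and Heckman \cite{BH}. By Brav and Thomas \cite{BT}, it is isomorphic to $\bZ*\bZ/5\bZ$ and has infinite index in $\Sp(4,\bZ)$.

\begin{theorem} \label{thin}
Let $X=X_{f_z}$. Then $\dim H^1(X,T_X)=1$. The even cohomology of $X$ consists of classes of type $(p,p)$, and the odd cohomology is a nonzero direct sum of Tate twists of $H^3(V_z,\bQ)$. A subgroup of finite index in $\Mon(X)$ acts trivially on the former, and acts diagonally on the latter through a Zariski dense free subgroup of infinite index in $\Sp(4,\bZ)$. In particular, $\Mon(X)$ is not arithmetic.
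\end{theorem}
\begin{proof}
The restriction map $H^3(V_z,\bQ)\to W_3H^3(Z_{f_z},\bQ)$ is surjective, and it does not kill the holomorphic $3$-form. Since the source is an irreducible local system, the map is an isomorphism. So $\bV_\Delta$ is the variation of the mirror quintic.

By \cite{DK}, the map $H^i(T,\bQ)\to H^i(Z_f,\bQ)$ is bijective for $i<3$ and injective for $i=3$, and the Euler number of $Z_f$ is minus the normalized volume of $\Delta$, that is, $-5$. Hence $b_3(Z_f)=8$ and $H^3(Z_f,\bQ)=W_3\oplus H^3(T,\bQ)$. The proper faces $\Theta$ of $\Delta$ are unimodular simplices. For these, $Z_{f,\Theta}$ is empty or the complement of a hyperplane arrangement, so all graded pieces of its cohomology are of type $(p,p)$. By Poincar\'e duality and Proposition \ref{cohomology}, every constituent of $H^*(X_f,\bQ)$ is of type $(p,p)$ or is a Tate twist of $\bV_\Delta$, and $\bV_\Delta$ does occur. This describes the even and the odd cohomology as variations over $U$.

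The $\widehat T$-orbits have codimension $1$ in $U$, so $\dim H^1(X,T_X)\leq1$ by Theorem \ref{main}. Equality holds because the periods of $\bV_\Delta$ are not locally constant.

An integral polarizable variation of type $(p,p)$ has finite monodromy. Together with Lemma \ref{finite index}, this shows that a subgroup $\Gamma\subset\Mon(X)$ of finite index acts trivially on the even cohomology, and acts diagonally on the odd cohomology through a subgroup of finite index in $\Gamma_0$. We may take this subgroup to be free. The Zariski closure of $\Gamma$ is then $\Sp(4)$, and its group of integer points with respect to $H^*(X,\bZ)$ is commensurable with $\Sp(4,\bZ)$. Therefore $\Gamma$ has infinite index in it.
\end{proof}

\begin{remark}
The family $X_{f_z}\times\bP^k$ is again complete, since $H^1(X,\calO_X)=0$. So Fano manifolds with non-arithmetic monodromy exist in every sufficiently large dimension.
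\end{remark}

For the second application, we recall the results of Deligne and Mostow \cite{DM}. Put $r=n-2$ and write $\mu=\frac1m(a_0,a_1,\dots,a_r,a_\infty)$, where $m$ is the least common denominator. We view $\calM_{0,n}$ as the set of $b=(b_1,\dots,b_r)$ with distinct nonzero entries and $b_r=1$. Let $E_b$ be the smooth projective model of the curve
$$E_b^\circ:\quad \xi^m=x^{a_0}\prod_{i=1}^r(x-b_i)^{a_i},\qquad x\neq0,b_1,\dots,b_r.$$
Let $\bW_\mu\subset H^1(E_b,\bC)$ be the eigenspace of the covering group which contains $dx/\xi$. It has rank $n-2$, its $(1,0)$-part is spanned by $dx/\xi$, and its period map is a local isomorphism to the $(n-3)$-ball \cite[\S\S2--3]{DM}. The projective monodromy group $\Gamma_\mu$ is a lattice if $(1-\mu_i-\mu_j)^{-1}\in\bZ$ whenever $i\neq j$ and $\mu_i+\mu_j<1$ \cite[\S11]{DM}. This lattice is not arithmetic for $\mu=\frac1{12}(4,4,4,5,7)$ and $\mu=\frac1{12}(3,3,3,3,5,7)$, among others \cite[\S\S12, 14]{DM}.

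We cannot use the Newton polygon of $E_b^\circ$, because its other lattice points deform the curve away from the cyclic covers. Instead, we put the covering into the lattice $M$. Choose $k\in\{3,4\}$ and signs $\epsilon_1,\dots,\epsilon_k\in\{\pm1\}$ such that
\begin{equation} \label{signs}
(\epsilon_1,\epsilon_2,\epsilon_3)=(1,1,-1),\qquad \epsilon_1+\dots+\epsilon_k\not\equiv a_1+\dots+a_r\pmod m.
\end{equation}
Let $d=1+r+k$, and let $\Delta\subset\bR^d$ be the Newton polytope of
$$f_b=\sum_{i=1}^r v_i(x-b_i)+w_1+\dots+w_k+1,$$
a polynomial in the variables $x,v_1,\dots,v_r,w_1,\dots,w_k$. It is an iterated pyramid over the product of a segment and an $(r-1)$-simplex. Let $\gamma\in\bZ^d$ be the exponent vector of the monomial $x^{a_0}\prod v_i^{-a_i}\prod w_j^{\epsilon_j}$, and take $M=\bZ^d+\bZ\frac{\gamma}{m}$.

\begin{lemma} \label{DM polytope}
Notations as above. The set $\Delta\cap M$ consists of the vertices of $\Delta$. The polynomials $f_b$ are nondegenerate, and the map $\widehat T\times\calM_{0,n}\to U$ is a submersion. Up to a shift of the Hodge bigrading, $\bW_\mu$ is a direct summand of the restriction of $\bV_\Delta\otimes\bC$ to $\calM_{0,n}$.
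\end{lemma}
\begin{proof}
On $\Delta$ the exponents of $w_1,w_2,w_3$ are nonnegative and have sum at most $1$. For a point congruent to $j\gamma/m$ modulo $\bZ^d$, with $0<j<m$, this sum would be at least $\frac jm+\frac jm+(1-\frac jm)>1$. Hence $\Delta\cap M=\Delta\cap\bZ^d$, and this is the set of vertices.

If a face $\Theta$ contains one of the vertices $w_1,\dots,w_k,1$, it is a pyramid with that apex, and $f_\Theta$ has no singular zero in the torus. The same holds if $\Theta$ is a simplex. The other faces give the polynomials $\sum_{i\in I}v_i(x-b_i)$ with $|I|\geq2$. A singular zero of such a polynomial would have $x=b_i$ for all $i\in I$, which is impossible. So $f_b$ is nondegenerate. The exponents of the $d+1$ monomials $xv_1,\dots,xv_r,v_r,w_1,\dots,w_k,1$ are affinely independent, so $\widehat T$ acts transitively on their nonzero coefficients. The remaining coefficients of $f_b$ are $-b_1,\dots,-b_{r-1}$. This gives the submersion.

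Let $\Pi\subset(\bC^*)^{r+k}$ be the hypersurface $\sum v_i'+\sum w_j+1=0$, and let $F\to\Pi$ be the \'etale covering
$$\eta^m=\prod_i(v_i')^{-a_i}\prod_jw_j^{\epsilon_j}.$$
Neither depends on $b$. The torus $T$ is obtained from $(\bC^*)^d$ by extracting an $m$-th root of the monomial with exponent $\gamma$. Under the substitution $v_i'=v_i(x-b_i)$, this monomial becomes $(\xi\eta)^m$. Hence the dense open subset $(x\neq b_1,\dots,b_r)$ of $Z_{f_b}$ is the quotient of $E_b^\circ\times F$ by the $m$-th roots of unity, acting by $(\xi,\eta)\mapsto(\zeta\xi,\zeta^{-1}\eta)$. It follows that $\bV_\Delta\otimes\bC$ maps onto the invariant part of
$$H^1(E_b,\bC)\otimes W_{d-2}H^{d-2}(F,\bC).$$

Now $\Pi$ is the complement of $d$ hyperplanes in general position in $\bP^{d-2}$. A faithful character of the covering group of $F$ defines a rank one local system on $\Pi$. Its monodromy around each hyperplane is nontrivial; for the hyperplane at infinity this is \eqref{signs}. Its cohomology therefore coincides with its compactly supported cohomology. Since $\Pi$ is affine with Euler number $\pm1$, this cohomology is one-dimensional, lies in degree $d-2$, and is pure of weight $d-2$. Thus every faithful character occurs once in $W_{d-2}H^{d-2}(F,\bC)$. The invariant part above then contains the tensor product of $\bW_\mu$ with a constant Hodge structure of rank one, and we conclude by semisimplicity.
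\end{proof}

\begin{theorem} \label{ball}
The Kodaira--Spencer map of the family of Fano manifolds $X_{f_b}$ over $\calM_{0,n}$ is everywhere bijective. Up to a shift of the Hodge bigrading, $\bW_\mu$ is a direct summand of $H^*(X_{f_b},\bC)$, and its periods identify the Kuranishi space of $X_{f_b}$ with an open subset of the $(n-3)$-ball. If $\Gamma_\mu$ is a non-arithmetic lattice, then $\Mon(X_{f_b})$ is not arithmetic.
\end{theorem}
\begin{proof}
By Theorem \ref{main} and Lemma \ref{DM polytope}, the Kodaira--Spencer map is surjective and $\bW_\mu$ is a direct summand. The differential of the period map of $\bW_\mu$ is bijective and factors through the Kodaira--Spencer map, so the latter is injective. This proves the first two assertions.

Suppose that $\Gamma_\mu$ is a lattice and that $\Mon(X_{f_b})$ is arithmetic. By Lemma \ref{finite index}, the monodromy group $\Gamma$ of the family over $\calM_{0,n}$ is also arithmetic. The identity component $\mathbf G$ of its Zariski closure is semisimple \cite[\S4.2]{Deligne}. The group $\mathbf G(\bR)$ preserves the fiber of $\bW_\mu$ and its Hermitian form, because $\Gamma$ does. The resulting homomorphism $\mathbf G(\bR)\to\PU(n-3,1)$ is surjective by the Borel density theorem. The projection of an arithmetic group to a noncompact simple factor of $\mathbf G(\bR)$ is either dense or an arithmetic lattice. As $\Gamma_\mu$ is discrete, it is arithmetic.
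\end{proof}

\begin{remark}
The same device applies when there are no moduli. Let $\Delta$ be the standard simplex in $\bR^4$ and let $M=\bZ^4+\bZ\cdot\frac13(1,1,1,-1)$. Then $\Delta\cap M$ consists of the vertices, so $H^1(X_f,T_{X_f})=0$. The hypersurface $Z_f$ is a triple covering of the complement of five planes in $\bP^3$, with nontrivial monodromy around each plane. As in the proof of Lemma \ref{DM polytope}, $W_3H^3(Z_f,\bQ)\neq0$. Thus $X_f$ is a rigid Fano manifold with nonzero odd cohomology.
\end{remark}

\end{document}
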